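\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\delta}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Infrared behavior of the non-primitively divergent vertices of Yang-Mills theory to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The two-ghost-two-gluon and four-ghost vertices of Landau gauge Yang-Mills theory are determined in the infrared for general kinematics and without truncation.
The calculation holds to all orders in the loop expansion with a massive gluon and a massless ghost, which describes the decoupling solution.
For any number of legs, the leading nonanalytic term of a vertex is fixed by the coupling and the zero-momentum limits of the propagators.
The two four-point functions vanish as $p^2\ln p^2$ and $p^4\ln p^2$, respectively, with coefficients given in closed form.
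For the former, the five $SU(3)$ color structures enter the logarithm in the ratio $-1:3:3:0:0$.
Independently of the loop expansion, eleven of its thirteen dressing functions that are numerically small are shown to vanish in symmetric kinematics.
For collinear momenta, the leading nonanalytic term of every vertex is reduced to logarithms.
Finally, the leading nonanalytic contributions of the two-ghost-two-gluon vertex to the three-gluon and ghost-gluon vertices are calculated.
Both are power-suppressed double logarithms with nonzero coefficients.
}

\maketitle

\section{Introduction}
\label{sec:intro}

Functional equations couple each correlation function of Yang-Mills theory to higher ones.
Calculations in the Landau gauge usually keep the five primitively divergent functions \cite{Cyrol,Huber2020}.
Their reliability thus rests on the size of the remaining vertices and on how these feed back into the lower equations.

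The first two of them, the two-ghost-two-gluon and the four-ghost vertices, were computed by Huber from truncated Dyson-Schwinger equations (DSEs) \cite{Huber2017}, see also the review \cite{HuberReview}.
Each dressing function was approximated by a function of a single momentum.
Only twelve of the $25$ dressing functions of the two-ghost-two-gluon vertex came out sizable, and the four-ghost vertex was very small.
The ghost-gluon vertex changed by less than $2\%$.
The three-gluon vertex did not change visibly, which was attributed to color.
Such a calculation cannot tell which of these features belong to the theory and which to the approximations.

Analytically, both vertices are known at one loop at the symmetric point of massless perturbation theory \cite{Gracey}.
Infrared (IR) exponents of general vertices were studied by power counting in Refs.~\cite{AFL,AHS}.
For the decoupling solution seen on the lattice \cite{Lattice}, the Curci-Ferrari (CF) model provides a successful loop expansion \cite{TW,PTW,BDP,Azevedo}.
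Weber identified its IR limit as a Gaussian fixed point dominated by the ghosts \cite{Weber}.
The closest precursor of the present work is the analysis by Barrios, Pel\'aez and Reinosa \cite{BPR}.
They combined the large-mass expansion with the factorization of ghost momenta and obtained the leading IR logarithms of the primitively divergent functions to all orders.
That strategy is adopted here.

The new results are the following.
The leading nonanalytic term is given for vertices with any number of ghost and gluon legs.
The two four-point functions are thereby fixed at leading power in their full tensor structure and kinematics, up to eight and five constants, respectively.
The hierarchy of Ref.~\cite{Huber2017} is traced to exact selection rules and to the color structure of the IR logarithm.
All vertices are evaluated in closed form for collinear momenta.
Lastly, the feedback on the three-point functions is calculated, which requires going one order in the IR expansion beyond the leading logarithms.

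The selection rules use only unbroken symmetries.
The IR results are derived to every loop order of the CF model.
Their application to the decoupling solution of the Faddeev-Popov theory assumes, as in Ref.~\cite{BPR}, that this expansion captures its IR structure.

Sec.~\ref{sec:props} derives the IR expansion, and Sec.~\ref{sec:4p} treats the symmetries of the four-point functions.
The vertices and their influence on lower ones are evaluated in Sec.~\ref{sec:results}, followed by conclusions in Sec.~\ref{sec:conclusions}.
Two appendices collect color identities and integrals.

\section{The propagators and the infrared expansion}
\label{sec:props}

The Euclidean $SU(N)$ Lagrangian is \cite{CF,TW}
\begin{align}
 \mathcal L=\tfrac14F^2+\partial\bar c\cdot Dc+ib\,\partial\cdot A+\tfrac12m^2A^2 .
\end{align}
It is regularized in $d=4-2\epsilon$ dimensions and renormalized with $\widetilde Z_1=1$ \cite{Taylor}.
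Vertices are derivatives of the effective action.
All momenta are incoming, and external gluons are projected with $P_{\mu\nu}(p)=\de_{\mu\nu}-p_\mu p_\nu/p^2$.
With $(T^a)_{bc}=-if^{abc}$, $A=A^aT^a$ and $\hat p=-i\partial$, the ghost action for transverse $A$ reads $\int\bar c\,(\hat p^2-gA\cdot\hat p)\,c$.

The full propagators are $D(p^2)P_{\mu\nu}(p)$ and $G(p^2)/p^2$.
Only $D_0=D(0)$ and $G_0=G(0)$ will be needed, often in the combinations
\begin{align}
 \kappa=\frac{g^2NG_0^2D_0}{16\pi^2},\qquad \eta=\frac{g^2NG_0^3}{16\pi^2}.
\end{align}
Consider a vertex $\Gamma^{(n,h)}$ with $n$ gluon legs and $h$ ghost-antighost pairs, and set $E=n+2h$.
Its momenta are nonexceptional, i.e., no proper partial sum vanishes, and they are scaled by a common factor $\lambda\to0$.
With $\bar p^2$ their mean square, let $L=\ln(m^2/\bar p^2)$.

The one external tool is the large-mass expansion \cite{Smirnov}.
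For a Euclidean graph $\mathcal G$ with heavy and massless lines, it states that
\begin{align}\label{eq:LME}
 F_{\mathcal G}\sim\sum_\gamma F_{\mathcal G/\gamma}\circ\mathcal T F_\gamma .
\end{align}
The sum runs over the subgraphs $\gamma$ that contain all heavy lines and whose components are one-particle irreducible (1PI) with respect to the massless lines.
$\mathcal T$ expands the integrand of $\gamma$ in all its external momenta, and the resulting polynomials become vertices of the reduced graph $\mathcal G/\gamma$.
Keeping all terms through $\lambda^w$ leaves a remainder of order $\lambda^{w+1}$ times logarithms.
For renormalized, IR finite graphs, the poles in $\epsilon$ cancel at each power of $\lambda$.

To apply \eref{eq:LME}, a gluon line is viewed as a heavy line $1/(k^2+m^2)$ in series with a massless line $P(k)$.
The reduced graphs then consist of ghost lines $1/k^2$, gluon lines $P(k)/m^2$ and polynomial vertices.
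A vertex is either one of the Lagrangian or a Taylor coefficient of a 1PI subgraph with loops, called hard in the following.
Higher terms of $1/(k^2+m^2)$ are counted as two-gluon vertices.

Every ghost or antighost leg of a hard subgraph carries a factor of its own momentum.
This is Taylor's argument \cite{Taylor}.
The leg ends in a ghost-gluon vertex whose other two lines are internal.
The two ghost momenta at this vertex differ by the gluon momentum, which is annihilated by the projector.
The vertex is therefore proportional to the momentum of the leg, and $\mathcal T$ preserves this factor.

Let the vertex $v$ of a reduced graph have $n_v$ gluon legs, $h_v$ ghost pairs and degree $k_v$ in the momenta.
If the reduced graph has $\ell$ loops and $I$ ghost lines, it scales as $\lambda^{\omega-2\ell\epsilon}$ with $\omega=4\ell-2I+\sum_vk_v$.
Using $I=\sum_vh_v-h$ and $\sum_v(n_v+2h_v-2)=E-2+2\ell$ gives
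\begin{align}\label{eq:omega}
 \omega=2-n+2\ell+\sum_v\de_v,\qquad \de_v=k_v+n_v-2 .
\end{align}
By $O(d)$ invariance, $\de_v$ is even.
One-point functions vanish by color, and hard vertices obey $k_v\ge2h_v$.
Hence $\de_v\ge0$, with equality in exactly three cases:
\begin{itemize}
 \item the bare ghost-gluon vertex,
 \item the two-gluon vertex with $k_v=0$,
 \item the two-ghost vertex with $k_v=2$.
\end{itemize}
All other vertices have $\de_v\ge2$, including the bare three- and four-gluon vertices and all hard corrections to the ghost-gluon vertex.

\eref{eq:omega} also shows that the leading terms of the two self-energies have $\ell=0$.
The two-point vertices with $\de_v=0$ are thus the exact self-energies at leading power.
Summing their insertions turns the lines into $D_0P(k)$ and $G_0/k^2$.

The terms with $\ell=0$ are polynomials.
The leading terms with $\ell\geq1$ have $\ell=1$ and all $\de_v=0$, so that $\omega=4-n$.
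They are the one-loop graphs made of bare ghost-gluon vertices and the two summed lines, which will be called rings.
All remaining terms have $\omega\ge6-n$.
At $\omega=6-n$ they have $\ell\le2$ and add up to
\begin{align}\label{eq:aell}
 \sum_{\ell=0}^2a_\ell(\epsilon)\,e^{\ell\epsilon L}.
\end{align}
This sum is finite for $\epsilon\to0$ and is annihilated by $\partial_L(\partial_L-\epsilon)(\partial_L-2\epsilon)$.
Its limit is therefore at most quadratic in $L$.
Altogether, to every loop order,
\begin{align}\label{eq:main}
 \Gamma^{(n,h)}=\Pi^{(n,h)}+R^{(n,h)}+O(\lambda^{6-n}L^2).
\end{align}
Here $\Pi^{(n,h)}$ is a polynomial of degree at most $4-n$, and $R^{(n,h)}$ is the sum of the rings.
The rings are generated by
\begin{align}\label{eq:R}
 R={}&-\operatorname{Tr}\ln M\nonumber\\
 &-\ln\Big\langle\exp\Big(g^2\!\int\bar c\,(a\cdot\hat p)\,M^{-1}(a\cdot\hat p)\,c\Big)\Big\rangle_a,
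\end{align}
where $M=\hat p^2/G_0-gA\cdot\hat p$ and $a=a^eT^e$ is Gaussian with covariance $\de^{ef}D_0P$.

After the $2h$ ghost momenta are factored out, a ring has degree of divergence $4-E$.
For $E\le4$, its pole is a polynomial and is combined with $\Pi$.
For $E\ge5$, the ring is finite.
In that case $\Pi$ is absent, since a polynomial term has degree at least $2h>4-n$ and the parity of $n$.
Thus \emph{for five or more legs, the term of order $\lambda^{4-n}$ is completely fixed by $g$, $G_0$ and $D_0$.}
Relative to the canonical dimension $4-E$, each ghost pair costs a factor $\lambda^2$.

For a massless one-loop integral $F$, $\Res F$ denotes the angular average of the coefficient of $1/k^4$ in the large-$k$ expansion of the integrand.
$F$ then contains $e^{\epsilon L}\Res F/(16\pi^2\epsilon)$, and its logarithm is $L\Res F/(16\pi^2)$.

\section{The two-ghost-two-gluon and four-ghost vertices}
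\label{sec:4p}

In $\Gamma^{AA\bar cc}_{\mu\nu}$, the gluons carry $(p,a,\mu)$ and $(q,b,\nu)$, the antighost $(r,c)$ and the ghost $(s,d)$.
The four-ghost vertex is defined by the term $\frac14\int\Gamma^{\bar c\bar ccc}(1,2,3,4)\,\bar c_1c_3\bar c_2c_4$ of the effective action.
Its legs $1,\dots,4$ carry $(p,a)$, $(q,b)$, $(r,c)$ and $(s,d)$.

Of the eight invariant color tensors of $SU(3)$, the three of type $fd$ are odd under charge conjugation and cannot occur \cite{Smolyakov,Aguilar}.
Following Ref.~\cite{Huber2017}, the other five are taken as
\begin{align}
 \sigma_1&=-f^{ace}f^{bde}-f^{ade}f^{bce},\qquad \sigma_2=\de^{ab}\de^{cd},\nonumber\\
 \sigma_{3,4}&=\de^{ac}\de^{bd}\pm\de^{ad}\de^{bc},\qquad \sigma_5=f^{abe}f^{cde}.
\end{align}
Under $a\leftrightarrow b$, and also under $c\leftrightarrow d$, $\sigma_{1,2,3}$ are even and $\sigma_{4,5}$ are odd.
With the matrix $t_{\mu\nu}(p,q)=\de_{\mu\nu}\,p\cdot q-q_\mu p_\nu$, the transverse Lorentz tensors of that reference are
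\begin{align}
 \tau^1&=t(p,q),\qquad\tau^{2,3}=t(p,p)t(r,q)\pm t(p,r)t(q,q),\nonumber\\
 \tau^4&=t(p,p)t(q,q),\qquad\tau^5=t(p,r)t(r,q).
\end{align}
Only $\tau^3$ is odd under $(p,\mu)\leftrightarrow(q,\nu)$.

By Bose symmetry, the dressing function of an odd product $\sigma_i\tau^j$ is odd under $p\leftrightarrow q$.
Now take momenta with
\begin{align}\label{eq:symkin}
 (p-q)\cdot r=(p-q)\cdot s=0,
\end{align}
which includes the symmetric point.
The reflection along $p-q$ exchanges $p$ and $q$ and leaves $r$ and $s$ fixed, so every odd scalar function vanishes.
Hence \emph{the eleven dressing functions of}
\begin{align}\label{eq:selection}
 \sigma_{1,2,3}\,\tau^3\qquad\text{and}\qquad\sigma_{4,5}\,\tau^{1,2,4,5}
\end{align}
\emph{vanish exactly for these kinematics, at all momentum scales.}
The remaining fourteen are the twelve found sizable in Ref.~\cite{Huber2017} and those of $\sigma_{4,5}\tau^3$.
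Most of the numerical hierarchy is therefore a property of any Bose symmetric one-momentum approximation, whatever the dynamics.

The same reflection applies to the four-ghost vertex, which is odd under $1\leftrightarrow2$.
For the momenta (\ref{eq:symkin}), only its $\sigma_4$ and $\sigma_5$ components survive.
The one-loop result at the symmetric point is indeed proportional to $\sigma_5$ \cite{Gracey}.

A further constraint comes from the $SL(2,\mathbb R)$ ghost symmetry of the Landau gauge \cite{AvS}.
For transverse $A$, the Faddeev-Popov operator is symmetric, so the action is invariant under $\bar c\to\bar c+\theta c$.
This transformation is linear and also leaves the effective action invariant.
On the quartic term it produces $\Gamma^{\bar c\bar ccc}\,\bar c_1c_3c_2c_4$, which must vanish:
\begin{align}\label{eq:cyclic}
 \Gamma^{\bar c\bar ccc}(1,2,3,4)+\text{cyclic permutations of }(2,3,4)=0 .
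\end{align}

The polynomials in \eref{eq:main} can now be listed for $SU(3)$.
They are linear in each ghost momentum and contain no further momenta.
Bose symmetry leaves eight constants in
\begin{align}\label{eq:Pi2}
 \Pi^{(2,1)}_{\mu\nu}={}&\sum_{i=1}^3\sigma_i\big[b_i\,r\cdot s\,\de_{\mu\nu}+b_i'(r_\mu s_\nu+s_\mu r_\nu)\big]\nonumber\\
 &+(b_4\sigma_4+b_5\sigma_5)(r_\mu s_\nu-s_\mu r_\nu).
\end{align}
With $x=(p\cdot q)(r\cdot s)$, $y=(p\cdot r)(q\cdot s)$ and $z=(p\cdot s)(q\cdot r)$, antisymmetry under $1\leftrightarrow2$ gives
\begin{align}\label{eq:Pi4}
 \Pi^{(0,2)}=(y-z)\sum_{i=1}^3c_i\sigma_i+\sum_{i=4}^5\big[c_ix+c_i'(y+z)\big]\sigma_i .
\end{align}
The permutations in \eref{eq:cyclic} act as $x\to y\to z\to x$.
By the Jacobi identity, the coefficient of $x$ in the cyclic sum is
$(c_4-c_2+c_3-c_4')\sigma_4+(c_5+3c_1-c_5')\sigma_5$.
Thus
\begin{align}\label{eq:crel}
 c_4'=c_4-c_2+c_3,\qquad c_5'=c_5+3c_1,
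\end{align}
and five constants remain.

\section{Results}
\label{sec:results}

Below, $\int_k=\int d^dk/(2\pi)^d$, and $d_A$ is the fully symmetrized trace of four adjoint generators.
The projectors on external gluons are left implicit.
The color traces are listed in Appendix~\ref{sec:color}.

\subsection{Two-ghost-two-gluon vertex}

Expanding \eref{eq:R} to first order in $\bar cc$ and second order in $A$ gives two rings:
\begin{align}\label{eq:ring2}
 R^{(2,1)}_{\mu\nu}={}&g^4G_0^3D_0\,(T^eT^aT^bT^e)_{cd}\nonumber\\
 &\times\int_k\frac{r\cdot P(k)\cdot s\;(k-r)_\mu(k+s)_\nu}{(k-r)^2(k+s+q)^2(k+s)^2}\nonumber\\
 &+(p,a,\mu)\leftrightarrow(q,b,\nu).
\end{align}
Together with \eref{eq:Pi2}, this is the full vertex up to $O(\lambda^4L^2)$.
The color factor equals $d_A-N\sigma_1/12+N\sigma_5/4$.
The residue of the integral follows from \eref{eq:avg}.
It is the same for both rings, so $\sigma_5$ cancels in the logarithm:
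\begin{align}\label{eq:log2}
 \Gamma^{AA\bar cc}_{\mu\nu}={}&\frac{g^4G_0^3D_0}{192\pi^2}\,L\,\Big(d_A-\frac N{12}\sigma_1\Big)\nonumber\\
 &\times\big(5\,r\cdot s\,\de_{\mu\nu}-r_\mu s_\nu-s_\mu r_\nu\big)+O(\lambda^2).
\end{align}
For $SU(3)$, the color tensor is $(-\sigma_1+3\sigma_2+3\sigma_3)/4$.

This establishes a color hierarchy also away from symmetric kinematics.
The components along $\sigma_{1,2,3}$ are logarithmically enhanced, in the ratio $-1:3:3$, and share one Lorentz tensor.
The $\sigma_5$ component is nonanalytic at order $\lambda^2$ but not enhanced.
The $\sigma_4$ component is a polynomial at this order.

\subsection{The four-ghost vertex}

At second order in $\bar cc$, the two ghost lines in \eref{eq:R} are joined by two gluons.
For ghost lines $(i,j)$ and $(k,l)$, with loop momentum $w$, define
\begin{align}
 W_{ijkl}={}&\tr(T_iT_jT_kT_l)\nonumber\\
 &\times\int_w\frac{[p_j\!\cdot\! P(w)\!\cdot\! p_k]\,[p_l\!\cdot\! P(w+p_i+p_j)\!\cdot\! p_i]}{(w+p_j)^2(w-p_k)^2}.
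\end{align}
The two contractions of the gluons and the antisymmetrization of the ghosts give
\begin{align}\label{eq:ring4}
 R^{(0,2)}=-g^4G_0^2D_0^2\,\big(&W_{1342}+W_{1324}\nonumber\\
 &-W_{1432}-W_{1423}\big).
\end{align}
Together with Eqs.~(\ref{eq:Pi4}) and (\ref{eq:crel}), this is the full vertex up to $O(\lambda^6L^2)$.

The integral in $W_{ijkl}$ has the residue
\begin{align}
 \tfrac12(p_j\cdot p_k)(p_l\cdot p_i)+\tfrac1{24}(x+y+z).
\end{align}
For the four terms of \eref{eq:ring4}, the first product is $x$, $z$, $x$ and $y$, respectively.
The traces of the first and third terms differ by $N\sigma_5/2$.
Those of the second and fourth both equal $d_A+N\sigma_1/6$.
Therefore
\begin{align}\label{eq:log4}
 \Gamma^{\bar c\bar ccc}={}&\frac{g^4G_0^2D_0^2}{32\pi^2}\,L\,\Big[(y-z)\Big(d_A+\frac N6\sigma_1\Big)\nonumber\\
 &-\frac N{24}(13x+y+z)\,\sigma_5\Big]+O(\lambda^4).
\end{align}
For $SU(3)$, the bracket has the form (\ref{eq:Pi4}) with
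\begin{align*}
 8\,(c_1,c_2,c_3,c_4,c_4',c_5,c_5')=(4,6,6,0,0,-13,-1).
\end{align*}
These values satisfy \eref{eq:crel}, which checks the calculation.
At the symmetric point, $x=y=z=p^4/9$, and the logarithmic term reduces to
\begin{align}
 -\frac{5\,g^4G_0^2D_0^2}{768\pi^2}\,p^4L\,\sigma_5 .
\end{align}
In the IR, the four-ghost vertex is thus two powers of momentum smaller than the two-ghost-two-gluon vertex.

\subsection{Collinear kinematics and higher vertices}

Let all momenta lie along the $4$-axis, and write $k=(k_\perp,k_4)$ and $\rho=|k_\perp|$.
The gluon polarizations $e_i$ are orthogonal to the axis.
All transverse three-point functions then vanish, so the 1PI four-point functions coincide with the amputated connected ones.
For this reason such kinematics are also used for the four-gluon vertex \cite{Aguilar,BDP}.

In a ring, each external gluon supplies $e_i\cdot k_\perp$.
Each internal gluon supplies $\rho^2/k^2$ times the momenta of the two adjacent ghost legs, where $k$ is its own momentum.
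Rings with odd $n$ vanish.
For even $n$, the average over the direction of $k_\perp$ gives the sum over all pairings of the $e_i$, divided by $(n+1)!!$.
What remains is the same scalar integral for \emph{every} ring with $E$ legs:
\begin{align}
 J_E(\xi)=\int_k\frac{\rho^E}{Q_1\cdots Q_E},\qquad Q_i=(k_4-\xi_i)^2+\rho^2 .
\end{align}
The $\xi_i$ are the partial sums of the external momenta around the ring.
They are distinct for nonexceptional momenta.

With $\xi_{ij}=\xi_i-\xi_j$, one has the interpolation identity \cite{ChungYao}
\begin{align}\label{eq:pf}
 1=\sum_{i<j}\prod_{l\ne i,j}\frac{Q_l}{\xi_{il}\,\xi_{jl}} .
\end{align}
To see this, note that each $Q_i$ is linear in the two variables $k_4$ and $k^2$.
At the point $Q_i=Q_j=0$, one finds $Q_l=\xi_{il}\xi_{jl}$.
Each product in \eref{eq:pf} thus equals one at its own point and zero at the others.
The $E(E-1)/2$ products therefore form a basis of the polynomials of degree at most $E-2$, and expanding the constant in this basis gives \eref{eq:pf}.

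The identity reduces $J_E$ to two-point integrals.
With a cutoff $\rho<\Lambda$, the integration over $k_4$ yields
\begin{align}
 \int_k\frac{\rho^E}{Q_iQ_j}=\frac1{16\pi^2}\int_0^{\Lambda^2}\!\frac{du\;u^{E/2}}{u+\xi_{ij}^2/4}.
\end{align}
Up to terms that vanish for $\Lambda\to\infty$, the last integral is $(-\xi_{ij}^2/4)^{E/2}\ln(4\Lambda^2/\xi_{ij}^2)$ plus positive powers of $\Lambda$.
For $E\ge4$ these powers cancel in the sum, because $J_E$ diverges at most logarithmically.
Hence
\begin{align}\label{eq:J}
 J_E(\xi)=\frac1{16\pi^2}\sum_{i<j}\frac{(-\xi_{ij}^2/4)^{E/2}}{\prod_{l\ne i,j}\xi_{il}\,\xi_{jl}}\,\ln\frac{m^2}{\xi_{ij}^2}.
\end{align}
For $E\ge6$, the integral converges and $m$ drops out.
For $E=4$, an additive constant has been absorbed into $\Pi$, and the coefficient of $\ln m^2$ is $10/(256\pi^2)$.

For collinear momenta the second line of \eref{eq:Pi2} vanishes.
The $\sigma_4$ component of the $SU(3)$ two-ghost-two-gluon vertex is then $O(\lambda^4L^2)$.
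Up to the same order, the $\sigma_5$ component is free of unknown constants:
\begin{align}\label{eq:sigma5}
 \tfrac14g^4G_0^3D_0\,rs\,P_{\mu\nu}(p)\big[&J_4(0,s,s+q,-r)\nonumber\\
 &-J_4(0,s,s+p,-r)\big].
\end{align}
Here the momenta stand for their components along the axis.
For $(p,q,r,s)\propto(2,1,-4,1)$, \eref{eq:J} gives for the bracket
\begin{align}
 \frac1{256\pi^2}\Big(\frac{104}3\ln2-\frac{81}4\ln3\Big)\approx\frac{1.78}{256\pi^2}.
\end{align}
So the $\sigma_5$ component does not vanish at leading power.
For this configuration, its ratio to the $\sigma_2$ component is asymptotically $0.089/L$.

\subsection{Influence on three-point functions}

A diagram of a DSE is a sum of Feynman graphs, so \eref{eq:omega} applies to it separately.
Divergent subgraphs are understood to be subtracted.
Removing one vertex from a ring leaves a chain of propagators and three-point vertices.
A DSE diagram that contains a non-primitively divergent vertex therefore contains no ring.
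\emph{Any such diagram, in the equation for any vertex, is a polynomial up to $O(\lambda^{6-n}L^2)$.}
In particular, it cannot alter the leading logarithms of the ghost-gluon, three-gluon and four-gluon vertices.

The two-ghost-two-gluon vertex enters the three-point equations through swordfish diagrams, in which two of its legs are joined to a bare ghost-gluon vertex.
Their first nonanalytic terms have the form (\ref{eq:aell}).
Acting with $\partial_L(\partial_L-\epsilon)$ shows that the coefficient of $L^2$ is $\lim_{\epsilon\to0}\epsilon^2a_2$.
Only vertices with $\de_v=0$ contribute to $a_2$.
It is thus the two-loop integral obtained by inserting \eref{eq:ring2} into the swordfish with the lines $G_0/k^2$ and $D_0P$.

Its double pole follows from one-loop integrals, by an argument familiar from chiral perturbation theory \cite{Weinberg}.
Replace a divergent one-loop subgraph by its residue, take the residue of the remaining loop, and sum over the subgraphs.
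Call the result $\mathcal B$.
The graphs with one-loop counterterms have the leading singularity $-\mathcal B\,e^{\epsilon L}/(16\pi^2\epsilon)^2$.
Locality of the overall divergence requires that their $L/\epsilon$ term cancels that of $a_2e^{2\epsilon L}$.
The double logarithm is therefore
\begin{align}\label{eq:dlog}
 \frac12\,\frac{\mathcal B\,L^2}{(16\pi^2)^2}.
\end{align}

Two residues are needed as input.
One is \eref{eq:log2}.
The other belongs to the ring of the ghost-gluon vertex.
For ghost momenta $k$ and $k'$ along the line, Appendix~\ref{sec:int} shows that the logarithm of this ring equals the bare vertex times $\kappa L\,v(k',k)$, with
\begin{align}\label{eq:v}
 v(k',k)=\frac{k^2+k'^2}{16}-\frac{(k'-k)^2}{48}.
\end{align}

\paragraph{Three-gluon vertex.}
Contract the vertex with transverse polarizations $e_{1,2,3}$ and write it as $-2igf^{abc}\,\mathcal V$.
At tree level, $\mathcal V=U=u_1+u_2+u_3$, where $u_1=(e_1\cdot p_2)(e_2\cdot e_3)$ and the others follow cyclically.
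The two ghost triangles give $\mathcal V=-\frac12g^2NG_0^3F[1]$, with
\begin{align}\label{eq:F}
 F[\phi]=\int_k\phi\,\frac{(e_1\cdot k)\,(e_2\cdot(k+p_3))\,(e_3\cdot k)}{k^2(k+p_3)^2(k-p_1)^2}.
\end{align}
Since $\Res F[1]=U/12$, their logarithm is $-\eta LU/24$, in agreement with Ref.~\cite{BPR}.

Let the bare vertex of the swordfish carry leg $1$.
The two-loop graphs are then ghost triangles with a gluon spanning this vertex.
They have three one-loop subgraphs.
The closed ghost loop has five legs and converges.
The residue of the two-ghost-two-gluon subgraph is symmetric in the ghost color indices, so its trace with $T^a$ vanishes.
The correction to vertex $1$ remains and replaces $F[1]$ by $\kappa F[v(k,k-p_1)]$.
With Eqs.~(\ref{eq:dlog}) and (\ref{eq:resF}), the swordfish is
\begin{align}\label{eq:sw3g}
 \mathcal V_{\rm sw}={}&\Pi_1+\frac{\eta\kappa L^2}{4608}\Big[2p_1^2U+3p_2^2(u_1+u_3)\nonumber\\
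 &\qquad\qquad+3p_3^2(u_1+u_2)\Big]+O(\lambda^3L),
\end{align}
where $\Pi_1$ is linear in the momenta.
After averaging over the three legs, $\Pi_1$ is a multiple of $U$, and at the symmetric point the double logarithm becomes $\eta\kappa\,p^2L^2\,U/768$.

The swordfish thus shifts the dressing function by a constant at zero momentum, and its relative effect vanishes at least as fast as $1/L$.
The color projection removes the enhanced components of the two-ghost-two-gluon vertex, as observed in Ref.~\cite{Huber2017}, but the diagram survives it.
The $\sigma_5$ part of \eref{eq:ring2} produces exactly the correction that dresses the third vertex of the ghost triangle.
At this order the swordfish is as important as the corresponding dressing of either of the other two vertices.

\paragraph{Ghost-gluon vertex.}
Let the gluon, antighost and ghost momenta be $p$, $r$ and $s$, and let the bare vertex carry the antighost leg.
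The other version of the equation follows from $r\leftrightarrow s$.
The two rings of \eref{eq:ring2} lead to the color factors $T^eT^fT^eT^aT^f=N^2T^a/4$ and $T^eT^fT^aT^eT^f=0$.

The surviving graph has three one-loop subgraphs.
One has four ghost legs and a gluon leg and converges.
The other two are a ghost-gluon ring and a two-ghost-two-gluon ring.
Their contributions are given in Eqs.~(\ref{eq:B1}) and (\ref{eq:B2}).
Adding them and using \eref{eq:dlog}, the swordfish changes the dressing function by
\begin{align}\label{eq:swghg}
 D^{A\bar cc}_{\rm sw}={}&\Pi_2+\frac{\kappa^2L^2}{4608}\Big[7r^4+2r^2s^2-6s^4\nonumber\\
 &\qquad\qquad+p^2(r^2+3s^2)+p^4\Big]+O(\lambda^4L).
\end{align}
$\Pi_2$ is a linear combination of $p^2$, $r^2$ and $s^2$.
A constant term is excluded by the factorization of the two ghost momenta.
At the symmetric point the double logarithm is $\kappa^2p^4L^2/576$, while the full dressing function is $1+5\kappa p^2L/48+O(p^2)$.
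In the IR, the swordfish is thus suppressed by $p^2$ relative to the vertex and by $1/L$ relative to its deviation from the tree level.

\section{Conclusions}
\label{sec:conclusions}

To all orders of the massive loop expansion, the leading nonanalytic IR term of every Landau gauge vertex is a sum of one-loop graphs that depend only on $g$, $G(0)$ and $D(0)$.
For the two-ghost-two-gluon and four-ghost vertices this gives Eqs.~(\ref{eq:log2}) and (\ref{eq:log4}), valid for any $N$ and any nonexceptional kinematics.
For more than four legs, no further constant enters at leading power.

The hierarchy found numerically in Ref.~\cite{Huber2017} has two origins.
In symmetric kinematics, eleven of the thirteen small dressing functions vanish identically.
In general kinematics, the antisymmetric color structures lack the IR logarithm of the symmetric ones.
They do not vanish, and they generate the correction (\ref{eq:sw3g}) to the three-gluon vertex.
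What protects the leading IR behavior of the lower vertices is the power counting (\ref{eq:omega}), which applies to all non-primitively divergent vertices at once.

The polynomials $\Pi$ receive contributions from loop momenta of order $m$ and were not computed.
The results therefore do not give the size of the vertices at intermediate momenta, and they do not replace the numerical estimate of $2\%$ there.
They also do not cover the scaling solution.
They do provide analytic benchmarks for calculations with full kinematics.
The collinear expression (\ref{eq:sigma5}) is suited to a lattice test, since it involves neither unknown constants nor reducible contributions.

\appendix

\section{Color identities}
\label{sec:color}

The adjoint generators obey $T^eT^e=N$, $T^eT^aT^e=NT^a/2$ and $\tr(T^aT^bT^c)=iNf^{abc}/2$.
Writing out the structure constants gives $(T^eXT^e)_{cd}=\tr(T^cXT^d)$.
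A trace of four generators is invariant under reversal, so there are three different ones, and their mean is $d_A$.
Their differences follow from the commutator, with the result
\begin{align}
 \tr(T^aT^bT^dT^c)&=d_A-\tfrac N{12}\sigma_1+\tfrac N4\sigma_5,\nonumber\\
 \tr(T^aT^bT^cT^d)&=d_A-\tfrac N{12}\sigma_1-\tfrac N4\sigma_5,\\
 \tr(T^aT^cT^bT^d)&=d_A+\tfrac N6\sigma_1.\nonumber
\end{align}
For $SU(3)$, the only fully symmetric invariant tensor of rank four is $\sigma_2+\sigma_3$.
The contraction $d_A^{aacd}=5N^2\de^{cd}/6$ then fixes $d_A=\frac34(\sigma_2+\sigma_3)$.
Finally,
\begin{align}
 T^eT^fT^aT^eT^f&=T^eT^fT^eT^aT^f+\tfrac{iN}2f^{aeg}\,T^eT^g\nonumber\\
 &=\tfrac{N^2}4T^a-\tfrac{N^2}4T^a=0 .
\end{align}

\section{Residues of one-loop integrals}
\label{sec:int}

For the unit vector $\hat k$, the average $\langle\hat k_\mu\hat k_\nu\rangle$ is $\de_{\mu\nu}/4$, and that of four components is the sum of the three pairings divided by $24$.
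Thus
\begin{align}\label{eq:avg}
 \langle P_{\alpha\beta}\hat k_\mu\hat k_\nu\rangle=\tfrac1{24}\big(5\de_{\alpha\beta}\de_{\mu\nu}-\de_{\alpha\mu}\de_{\beta\nu}-\de_{\alpha\nu}\de_{\beta\mu}\big).
\end{align}
After introducing a Feynman parameter $\alpha$, two-point integrals with external momentum $p$ require
\begin{align}\label{eq:bub}
 \Res\int_w\frac{\{1,\,w_\mu w_\nu\}}{(w^2+\Omega)^2}=\Big\{1,\,-\frac\Omega2\de_{\mu\nu}\Big\},
\end{align}
where $\Omega=\alpha(1-\alpha)p^2$.

\paragraph{Ghost triangle.}
In $F[1]$, the averaged Feynman shift is $k=w+(p_1-p_3)/3$.
The three numerator factors acquire the constant parts $e_1\cdot p_2/3$, $e_2\cdot p_3/3$ and $e_3\cdot p_1/3$, and $w_\mu w_\nu$ gives $\de_{\mu\nu}/4$.

In $F[(k-p_1)^2]$, the shift is $k=w-\alpha p_3$.
\eref{eq:bub} then gives the integrand $-\Omega[\alpha u_1+(1-\alpha)u_2]/2$, with $\Omega=\alpha(1-\alpha)p_3^2$.
$F[k^2]$ is treated in the same way with $k+p_3=w-\alpha p_2$.
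The results are
\begin{align}\label{eq:resF}
 \Res F[1]&=U/12,\nonumber\\
 \Res F[(k-p_1)^2]&=-p_3^2(u_1+u_2)/24,\\
 \Res F[k^2]&=-p_2^2(u_1+u_3)/24.\nonumber
\end{align}

\paragraph{Ghost-gluon vertex.}
Set $k=s$, $k'=-r=k+p$ and $K=(k+k')/2$.
For a transverse polarization $e$, one has $e\cdot k=e\cdot k'=e\cdot K$.
Relative to the bare vertex, the ring is $\frac12g^2NG_0^2D_0H[1]$, with
\begin{align}
 H[\phi]=\frac1{e\cdot k}\int_l\phi\,\frac{k'\cdot P(l)\cdot k\;\,e\cdot(l+k)}{(l+k)^2(l+k')^2}.
\end{align}
At large $l$, the denominators give $l^{-4}(1-4\,l\cdot K/l^2)$.
With \eref{eq:avg},
\begin{align}
 \Res H[1]=\frac{K^2}3-\frac{k\cdot k'}{12}=2v(k',k),
\end{align}
which proves \eref{eq:v}.

Next, write $2k\cdot l=(l+k)^2-l^2-k^2$, drop scaleless integrals and use \eref{eq:bub}:
\begin{align}
 Y_{\nu\beta}(k)&\equiv\Res\int_l\frac{(P(l)k)_\nu(l+k)_\beta}{(l+k)^2}\nonumber\\
 &=\frac{k^2}2\Res\int_l\frac{l_\nu(l+k)_\beta}{l^2(l+k)^2}\nonumber\\
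 &=-\frac{k^2}{24}\big(k^2\de_{\nu\beta}+2k_\nu k_\beta\big).
\end{align}
The trace $-k^4/4$ reproduces the logarithm of the ghost self-energy in Ref.~\cite{BPR}.
Contracting $Y$ with $k'_\nu e_\beta$ gives
\begin{align}
 \Res H[(l+k')^2]=-k^2(k^2+2k\cdot k')/24 .
\end{align}
In $H[l^2]$, the shift is $l=w-K_\alpha$ with $K_\alpha=k+\alpha p$.
The factor $e\cdot(l+k)$ becomes $e\cdot w$, so only the part of $l^2\,k'\cdot P(l)\cdot k$ linear in $w$ contributes:
\begin{align}
 \Res H[l^2]&=-\int_0^1\!d\alpha\,\frac\Omega2\big[K_\alpha\cdot(k+k')-2k\cdot k'\big]\nonumber\\
 &=-\frac{p^4}{24}.
\end{align}

The contributions to $\mathcal B/(16\pi^2)^2$ are now given in units of $\kappa^2$ times the bare vertex.
The ghost-gluon subgraph yields
\begin{align}\label{eq:B1}
 \tfrac12\Res H[v(k',l+k')]=\frac1{2304}\big[&9k'^4+6k^2k'^2-6k^4\nonumber\\
 &+3p^2(k^2-k'^2)+p^4\big].
\end{align}
The two-ghost-two-gluon subgraph has incoming ghost momentum $k$ and outgoing ghost momentum $l+k'$.
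With the color factor $N^2/4$ and the factor $1/24$ of \eref{eq:avg}, it yields
\begin{align}\label{eq:B2}
 &\frac{4\,e\cdot Y(k')\cdot k-(e\cdot k)\tr Y(k')}{96\,e\cdot k}\nonumber\\
 &\qquad=\frac{k'^2(2p^2-k'^2-2k^2)}{1152}.
\end{align}
Half the sum of Eqs.~(\ref{eq:B1}) and (\ref{eq:B2}) is the coefficient of $\kappa^2L^2$ in \eref{eq:swghg}.

\end{document}
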